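\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathbb{S}^{d-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Determining a Penetrable Obstacle from\\ a Single Generic Incident Wave}
\author{Claude}
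\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a homogeneous penetrable obstacle in $\RR^d$, $d\ge2$, and of its refractive index, from far-field data at one arbitrary wavenumber. We prove that every obstacle with analytic boundary is determined, among all such obstacles, by the far-field pattern of almost every single Herglotz wave. The same holds for $C^{1,1}$ obstacles, convex obstacles and curvilinear polyhedra, among all Lipschitz obstacles whose total field satisfies a nondegeneracy condition on the boundary. At low frequency, one generic wave from an explicit open set determines an arbitrary Lipschitz obstacle with no such condition. We also show that, at any wavenumber, finitely many plane waves determine a Lipschitz obstacle, their number depending only on a priori bounds. The proofs rest on an $L^1$ estimate for non-radiating sources located between two nearby Lipschitz boundaries.
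\end{abstract}

\section{Introduction}
Whether one far-field pattern determines a scatterer is a long-standing question in inverse scattering \cite{CK18}. For sound-soft obstacles, Colton and Sleeman \cite{CS83} refined an eigenvalue argument of Schiffer to show that finitely many plane waves suffice, and that one suffices at low frequency. Schiffer's argument needs a boundary condition, and it gives nothing when the wave enters the obstacle. The general uniqueness theorems for penetrable obstacles, starting with that of Isakov \cite{Isa90}, use infinitely many incident waves; see \cite{CK19}.

Single-measurement results for penetrable media have mostly come from corners. After Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS14} showed that a right-angled corner scatters every incident wave, one far-field pattern was shown to determine convex polygons and polyhedra \cite{HSV16,EH18}. Certain piecewise constant polyhedral media were recovered in \cite{BL20}, assuming that the total field does not vanish at the vertices. Ruff and Xiao \cite{RX26} treat corners at which the contrast has several limits, and recover polygonal convex hulls. Several of these results allow a variable contrast, but in all of them the recovered shape has finitely many parameters. Free boundary theory shows that much weaker singularities are also visible \cite{CV23,SS21,CV26}, and arguments of this type separate nowhere analytic inclusions from each other \cite{AI96}. Such local methods cannot apply to an analytic boundary, where the Cauchy--Kovalevskaya theorem removes every local obstruction. Abstract theorems on finitely many measurements \cite{AS22,APSS26} require a finite-dimensional family of unknowns.

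In this paper we treat homogeneous obstacles of general shape. Given any Lipschitz obstacle and any wavenumber, we prove that for almost every Herglotz wave no other admissible obstacle has the same far-field pattern. The exceptional set of waves does not depend on the competing obstacle, and no bound is imposed on the size, index or regularity of the competitor. Admissibility is a condition on the zeros of the total field on the boundary. It holds automatically for analytic boundaries. It holds for almost every wave if the obstacle is $C^{1,1}$, convex or a curvilinear polyhedron. We also prove a counterpart of the Colton--Sleeman theorem for penetrable Lipschitz obstacles, which needs no admissibility. To our knowledge, uniqueness from finitely many incident waves was not previously known even for convex analytic obstacles with a given index.

Both results come from a source problem. If two nearby obstacles have the same far-field, the layer between their boundaries carries a non-radiating source. Its sign changes wherever the boundaries cross, which may happen arbitrarily often. We show that these oscillations cannot make the source invisible: its $L^1$ norm is controlled by lower order terms. The test functions are derivatives of harmonic measures, an idea taken from Novikov's uniqueness theorem for the inverse potential problem \cite{Nov38}; see \cite[Chapter~3]{IsaBook}. For related local results in an inverse boundary value problem, see \cite{HR97}.

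The estimate implies that the obstacles compatible with one \emph{real} exterior field form a countable union of finite-dimensional sets. A time-harmonic measurement contains two real fields, and one can be varied while the other is held fixed. The real part of the total field thus reduces the problem to finite dimensions, and the imaginary part removes the remaining competitors by a covering argument of the kind used in embedding theory \cite{SYC91}.

Section~\ref{sec:source} proves the estimate for non-radiating sources. Section~\ref{sec:medium} states and proves the uniqueness theorems.

\section{Source Scattering}\label{sec:source}
A source is non-radiating if the field it generates has compact support. Let $D_1,D_2\subset\RR^d$ be bounded open sets, with characteristic functions $\chi_1,\chi_2$ and union $\Omega$. Collecting all lower order terms in a function $G$, we study
\begin{equation}\label{eq:source}
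\begin{cases}
-\Delta W=(\chi_1-\chi_2)f+G&\text{in }\RR^d,\\
W=G=0&\text{outside }\Omega.
\end{cases}
\end{equation}
All functions in this section are real-valued. For a vector field $X$ we write $Xf=X\cdot\nabla f$.

\begin{dfn}\label{dfn:class}
Let $\varepsilon\in(0,1)$ and $X\in C_c^\infty(\RR^d;\RR^d)$ with $|X|\le1$. The class $\cD(X,\varepsilon)$ consists of the nonempty open sets $D\subseteq B_{1/\varepsilon}$ such that
\begin{equation}\label{eq:cone}
x-t(X(x)+b)\in D\quad\text{and}\quad x+t(X(x)+b)\notin\overline D
\end{equation}
whenever $x\in\partial D$, $0<t<\varepsilon$ and $|b|<\varepsilon$.
\end{dfn}

We recall some standard facts on transversal fields; compare \cite{HMT07}. In a ball of radius $r_0(X,\varepsilon)$ about $x\in\partial D$, a set $D\in\cD(X,\varepsilon)$ is a subgraph in the direction $X(x)$, with Lipschitz constant depending only on $\varepsilon$. Hence $\cD(X,\varepsilon)$ is compact for the Hausdorff distance between boundaries. Conversely, patching local graph directions by a partition of unity shows that every bounded Lipschitz set lies in some $\cD(X,\varepsilon)$, with $\varepsilon$ and $\|X\|_{C^1}$ controlled by its size and Lipschitz character. One may change $X$ by $\varepsilon/2$ in the uniform norm at the cost of halving $\varepsilon$. So a family of sets with uniform size and Lipschitz character is covered by finitely many classes.

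The density $f$ may vanish, in either of the following two ways.

\begin{dfn}\label{dfn:TS}
Let $D\in\cD(X,\varepsilon)$, $\beta\in(0,1)$ and $m\ge1$ an integer. The pair $(D,f)$ satisfies \emph{condition} (T), respectively (S), if $\|f\|_{C^{1,1/2}(\RR^d)}\le1/\varepsilon$ and the following holds.
\begin{enumerate}
\item[(T)] At every point of $\partial D$ where $|f|<\beta$, we have $|\nabla f|\ge\varepsilon$ and $|Xf|\le\eta$. Here $\eta=\eta(d,\varepsilon)>0$ is a small constant fixed in Section~\ref{sec:proofsource}.
\item[(S)] In each ball of radius $\beta$ centered on $\partial D$, the boundary is the graph of a function with $W^{2m,\infty}$ norm at most $1/\beta$. Moreover $\int_{\partial D\cap B_r(x)}|f|\,dS\ge\beta r^m$ for $x\in\partial D$ and $0<r\le\beta$.
\end{enumerate}
\end{dfn}

\subsection{Main Result}
\begin{prp}\label{prp:layer}
Given $X,\varepsilon,\beta,m$, there are $\delta_0,C>0$ with the following property. Let $D_1,D_2\in\cD(X,\varepsilon)$ have boundaries at Hausdorff distance $\delta\le\delta_0$. Assume that $(D_2,f)$ satisfies \textup{(T)}, or that it satisfies \textup{(S)} and $\partial D_1$ obeys the same smoothness bound. If $W\in W^{2,1}(\RR^d)$ and $G\in BV(\RR^d)$ satisfy \eqref{eq:source}, then
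\begin{equation}\label{eq:layer}
\delta^{d+1}+\int_{D_1\triangle D_2}|f|\,dx\le C\|G\|_{L^1}+C\delta E,\qquad E:=\|W\|_{W^{2,1}}+\|G\|_{BV}.
\end{equation}
\end{prp}

\subsection{Proof of Proposition~\ref{prp:layer}}\label{sec:proofsource}
Constants $c_j,C_j$ depend only on $d$ and $\varepsilon$, while $c,C$ may also depend on $X,\beta,m$. We first fix $\eta$, and then take $\delta_0$ as small as needed. We may assume $\delta>0$.

The flow of $X$ defines a collar of $\partial D_1$ of fixed width, and $\partial D_2$ meets each flow line of this collar exactly once. In local flow-box coordinates, $D_1$ and $D_2$ are the subgraphs of Lipschitz functions $\gamma_1$ and $\gamma_2$, and $\Omega$ is the subgraph of $\max(\gamma_1,\gamma_2)$. Sliding along flow lines also shows the following, which we use in Section~\ref{sec:medium}.

\begin{rem}\label{rem:conn}
If finitely many sets in $\cD(X,\varepsilon)$ are within distance $\delta_0$ of each other and one of them has connected exterior, then each of them, and their union, has connected exterior.
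\end{rem}

Let $S=\partial\Omega$. For $x\in S$ define $y(x,t)$ by $\partial_ty=-X(y)$ and $y(x,0)=x$. Let $\tau(x)\ge0$ be the time at which $y$ reaches $\partial(D_1\cap D_2)$. Up to a null set, $D_1\triangle D_2$ is the disjoint union of the arcs $\{y(x,t):0<t<\tau(x)\}$. On each arc $\chi_1-\chi_2$ takes a constant value $\sigma(x)=\pm1$. The product $\sigma\tau$ is locally $\gamma_1-\gamma_2$, so it is locally $C_0$-Lipschitz on $S$. We have
\[
\delta\le\max\tau\le C_0\delta,\qquad \dist(y(x,t),S)\ge c_0t,\qquad dy=J(x,t)\,dt\,dS(x),
\]
where $J(x,0)=X\cdot\nu\in[c_0,1]$ and $|\partial_tJ|\le C$. Unmarked integrals below are taken over $\{x\in S:\tau(x)>0\}$ with respect to $dS$.

Let $s=\sigma\sgn f$ on the relatively open set $\{\tau>0,\ f\ne0\}\subseteq S$, where it is locally constant, and let $s=0$ elsewhere on $S$. Let $h$ be the bounded harmonic function in $\Omega$ with boundary data $s$, and put $h=s$ on $S$. For $\tau(x)>0$, set $\iota(x)=1$ if $f(x)\ge0$ and $\iota(x)=-1$ otherwise, and define
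\[
g(x,t)=\iota(x)f(y(x,t))J(x,t),\qquad P(x,t)=1-\sigma(x)\iota(x)h(y(x,t))\in[0,2].
\]
Thus $g(x,0)=|f(x)|J(x,0)$ and $g(x,0)P(x,0)=0$. Finally, let
\[
P_1(x)=P(x,\tau(x)),\qquad P^*(x)=\sup_{0<t\le\tau(x)}P(x,t),\qquad \omega(x)=\sup_{0<t\le\tau(x)}|\partial_tg(x,t)|.
\]
Testing \eqref{eq:source} with $h$ and with $Xh$ gives two inequalities.

\begin{lem}\label{lem:test}
We have
\begin{align}
c_0\int|f|\tau&\le\|G\|_{L^1}+C_0\delta\int|f|P^*+\int\omega\tau^2,\label{eq:A}\\
c_0\int|f|P_1&\le CE+2\int\omega\tau P^*.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
The function $s$ is a pointwise limit of continuous functions bounded by $1$. Since $\Omega$ is Lipschitz, the harmonic extension of each of them is a uniform limit on $\overline\Omega$ of functions harmonic near $\overline\Omega$ (Keldysh's theorem; see \cite[Chapter~1]{Gar95}). Hence there are $h_j$, harmonic near $\overline\Omega$, with $|h_j|\le1$ and $h_j\to h$ pointwise on $\overline\Omega$.

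Since $W$ is supported in $\overline\Omega$, we have $\int_{\RR^d}h_j\Delta W\,dx=0$. In the limit,
\[
\int\!\!\int_0^{\tau}g\,(1-P)\,dt=\int_\Omega(\chi_1-\chi_2)fh\,dx\le\|G\|_{L^1}.
\]
Replacing $g(x,t)$ by $g(x,0)$ changes the inner integral by at most $\omega\tau^2$. This gives \eqref{eq:A}.

Next, $\Delta(Xh_j)=[\Delta,X]h_j$, and the commutator is a second order operator with smooth coefficients. Moving it onto $W$, and moving $X$ onto $G$, we obtain
\[
\int_\Omega(\chi_1-\chi_2)f\,Xh_j\,dx=-\int_\Omega W[\Delta,X]h_j\,dx-\int_\Omega G\,Xh_j\,dx\le CE.
\]
The left-hand side equals $\int\!\int_0^\tau g\,\partial_tP^{(j)}\,dt$, where $P^{(j)}$ is defined like $P$ with $h_j$ in place of $h$. We integrate by parts in $t$ and then let $j\to\infty$. As $gP=0$ at $t=0$, the result is
\[
\int\Big(g(x,\tau)P_1-\int_0^\tau P\,\partial_tg\,dt\Big)\le CE.
\]
Since $g(x,\tau)\ge c_0|f|-\omega\tau$, we obtain \eqref{eq:B}.
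\end{proof}

\begin{lem}\label{lem:harnack}
For each $\kappa\in(0,1]$ we have $P^*\le C(d,\varepsilon,\kappa)P_1$ at all points where $|f|\ge\kappa\tau>0$. If \textup{(T)} holds with $\eta$ below a threshold depending only on $d,\varepsilon$, then
\begin{equation}\label{eq:vitali}
\int(|f|+\tau)P^*\le C_1\int|f|P_1\qquad\text{and}\qquad\int(|f|+\tau)\tau\le C_1\int|f|\tau,
\end{equation}
with $C_1$ independent of $\eta$.
\end{lem}

\begin{proof}
Suppose $|f(x)|\ge\kappa\tau(x)>0$. As $f$ and $\sigma\tau$ are Lipschitz, $s$ is constant on $S\cap B_r(x)$ for $r=c_1\kappa\tau(x)$. The nonnegative harmonic function $1-s(x)h$ vanishes continuously on this set. By the Carleson estimate \cite{JK82}, its supremum over $\Omega\cap B_{r/2}(x)$ is at most a constant times its value at a point of $\Omega\cap B_r(x)$ whose distance to $S$ is comparable to $r$. Harnack's inequality compares this value, and the values on the rest of the arc, with $P_1(x)$. This proves the first assertion.

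Assume (T). We fix $\kappa=\kappa(d,\varepsilon)$ below. It remains to estimate the contribution to \eqref{eq:vitali} of the points where $|f(x)|<\kappa\tau(x)$. Let $x$ be such a point. Take $r=c_2\tau(x)$, with $c_2$ so small that $\sigma$ is constant and $\tau(x)/2\le\tau\le2\tau(x)$ on $S\cap B_{5r}(x)$. There is a point of $\partial D_2$ within $C_0\delta$ of $x$, and $|f|<\beta$ there. Hence, for small $\delta_0$,
\[
|\nabla f(x)|\ge\varepsilon/2,\qquad|X(x)\cdot\nabla f(x)|\le2\eta,\qquad|\nabla f-\nabla f(x)|\le\eta\ \text{ in }B_r(x).
\]
Write $S$ near $x$ as a Lipschitz graph over $X(x)^\perp$. Let $e$ be the direction of the projection of $\nabla f(x)$ on this hyperplane. For small $\eta$, the derivative of $f|_S$ in the direction $e$ is at least $\varepsilon/4-C_2\eta\ge\varepsilon/8$. So if $\kappa$ is small, $S\cap B_r(x)$ contains two surface balls $S_\pm$ of radius $c_3r$ on which $\pm f\ge c_3r$.

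For $x'\in S_+$, the number $P_1(x')$ is a value of the nonnegative harmonic function $1-\sigma(x)h$, which has boundary value $2$ on $S_-$. It is taken at a point whose distances to $S$ and to $S_-$ are comparable to $r$. The lower bound for harmonic measure \cite{JK82} gives $P_1\ge c_4$ on $S_+$. Therefore, with integrals taken over $S$,
\[
\int_{B_{5r}(x)}(|f|+\tau)P^*\le C_3r^d\le C_4\int_{B_r(x)}|f|P_1,\qquad
\int_{B_{5r}(x)}(|f|+\tau)\tau\le C_3r^{d+1}\le C_4\int_{B_r(x)}|f|\tau.
\]
The Vitali covering lemma now yields \eqref{eq:vitali}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:layer}]
Since $\tau$ and $f$ are Lipschitz, the left-hand side of \eqref{eq:layer} is at most $C\int(|f|+\tau)\tau$. We estimate this integral.

Assume (T). If $|f(x)|<\beta/2$, then $|Xf|\le2\eta$ on the arc through $x$, because one of its ends lies on $\partial D_2$. If $|f(x)|\ge\beta/2$, then $\omega(x)\le C|f(x)|$. In both cases $\omega\le5\eta+C|f|$ for small $\delta_0$, so that
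\[
\omega\tau\le(5\eta+C\delta)(|f|+\tau).
\]
Fix $\eta$, and then $\delta_0$, so that Lemma~\ref{lem:harnack} applies and $5\eta+C\delta_0\le c_0/(4C_1)$. By \eqref{eq:vitali}, the last terms of \eqref{eq:A} and \eqref{eq:B} can be absorbed on the left. Then \eqref{eq:B} and \eqref{eq:vitali} give $\int|f|P^*\le CE$, and \eqref{eq:A} gives the result.

Assume (S). We use only $\omega\le C$. By \eqref{eq:B} and Lemma~\ref{lem:harnack} with $\kappa=1$, we have $\int|f|P^*\le CE+C\delta$. Hence \eqref{eq:A} gives
\begin{equation}\label{eq:Sest}
\int(|f|+\tau)\tau\le C\big(\|G\|_{L^1}+\delta E+\delta^2\big).
\end{equation}
The function $\gamma_1-\gamma_2$ is $O(\delta)$ and bounded in $W^{2m,\infty}$. By interpolation its gradient is $O(\delta^{1-1/(2m)})$. Thus $\tau\ge\delta/2$ on a surface ball of radius $c\delta^{1/(2m)}$. Since $f$ varies by $O(\delta)$ along each arc, (S) implies $\int|f|\tau\ge c\delta^{3/2}-C\delta^2$. So the last term of \eqref{eq:Sest} can be absorbed.
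\end{proof}

\section{Medium Scattering}\label{sec:medium}
Fix a wavenumber $k>0$. An \emph{obstacle} is a pair $\Ob=(D,n)$, where $D\subset\RR^d$ is a nonempty bounded open Lipschitz set with $\RR^d\setminus\overline D$ connected, and $n>0$ is a constant different from $1$. The set $D$ may have several components. Put $q=k^2(n-1)\chi_D$. Let $\Phi$ be the radiating solution of $(\Delta+k^2)\Phi=-\delta_{x=0}$. For an incident wave $v$, the total field $u$ is the unique solution of
\begin{equation}\label{eq:LS}
u=v+\Phi*(qu),
\end{equation}
so that $(\Delta+k^2+q)u=0$; see \cite{CK19}. It lies in $W^{2,p}_{\rm loc}\cap C^{1,\alpha}_{\rm loc}$ for all $p<\infty$ and $\alpha<1$. Up to a constant factor, the far-field pattern is
\[
u_\infty(\hat x)=\int e^{-ik\hat x\cdot y}q(y)u(y)\,dy,\qquad\hat x\in\Ss.
\]
We write $u(\cdot,\theta)$ for the total field of the plane wave $e^{ikx\cdot\theta}$. We write $u[\phi]$ and $F\phi$ for the total field and the far-field pattern of the Herglotz wave
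\[
v_\phi(x)=\int_{\Ss}e^{ikx\cdot\theta}\phi(\theta)\,d\theta,\qquad\phi\in L^2(\Ss;\CC).
\]
Primes and subscripts indicate the obstacle to which these objects belong.

\begin{dfn}\label{dfn:ae}
A subset of $L^2(\Ss)$ is \emph{negligible} if it is covered by countably many closed sets $Z$, each with the following property. There is a nonzero finite-dimensional real subspace $V\subset C^\infty(\Ss)$ such that $Z\cap(\phi_0+V)$ has Lebesgue measure zero in $\phi_0+V$ for every $\phi_0$. A statement holds for \emph{almost every} $\phi$ if it fails only on a negligible set.
\end{dfn}

This is a form of prevalence \cite{HSY92}. A negligible set is meagre. It is also avoided with probability one by the random density
\[
\phi=\phi_0+t\sum_{l,j}(1+l)^{-s}\xi_{lj}Y_{lj},\qquad t>0,\quad s>(d-1)/2,
\]
where $\phi_0$ is arbitrary, the $Y_{lj}$ form an orthonormal basis of spherical harmonics, $l$ being the degree, and the $\xi_{lj}$ are independent standard complex Gaussians. This follows from Fubini's theorem, because translations by smooth functions preserve the null sets of the law of $\phi$ (the Cameron--Martin theorem).

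We call a nonzero vector $e$ a \emph{graph direction} at $x\in\partial D$ if, near $x$, the set $D$ is the subgraph of a Lipschitz function in the direction $e$.

\begin{dfn}\label{dfn:adm}
An obstacle is \emph{admissible} for $\phi$ if $u=u[\phi]$ satisfies one of the following.
\begin{enumerate}[(i)]
\item\label{adm:T} For some $\zeta\in\CC$ with $|\zeta|=1$, at every zero $x\in\partial D$ of $\re(\zeta u)$, the gradient of $\re(\zeta u)$ is nonzero and orthogonal to some graph direction at $x$.
\item\label{adm:S} $\partial D$ is $C^\infty$ and $u|_{\partial D}$ has no zero of infinite order.
\item\label{adm:D} $u$ vanishes on the whole boundary of a component of $D$.
\end{enumerate}
\end{dfn}

For a $C^1$ boundary, \ref{adm:T} says that the nodal set of $\re(\zeta u)$ meets $\partial D$ transversally.

\subsection{Main Results}
\begin{thm}[One incident wave]\label{thm:one}
Let $\Ob=(D,n)$ be any obstacle. For almost every $\phi$, no obstacle $\Ob'\ne\Ob$ that is admissible for $\phi$ satisfies $F'\phi=F\phi$.

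If $D$ is of class $C^{1,1}$, convex, or a curvilinear polyhedron, then $\Ob$ is itself admissible for almost every $\phi$. It is then the only admissible obstacle with far-field pattern $F\phi$.
\end{thm}

A curvilinear polyhedron is a set that is locally the image of a Lipschitz polyhedron under a $C^2$ diffeomorphism. In two situations admissibility is automatic.

\begin{cor}[Analytic obstacles]\label{cor:analytic}
Let $\Ob$ have real analytic boundary. For almost every $\phi$, the far-field pattern $F\phi$ determines $D$ and $n$ among all obstacles with real analytic boundary.
\end{cor}

\begin{cor}[Low frequency]\label{cor:low}
Let $R,A>0$ satisfy $kR\le1$ and $k^2A\sup_{x\in B_R}\int_{B_R}|\Phi(x-y)|\,dy\le1/3$. Let $\Ob$ belong to the class of all obstacles with $D\subseteq B_R$ and $|n-1|\le A$. Then $F\phi$ determines $\Ob$ in this class for almost every $\phi$ with
\begin{equation}\label{eq:pos}
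\min_{\overline B_R}\re v_\phi>\tfrac12\max_{\overline B_R}|v_\phi|.
\end{equation}
\end{cor}

Condition \eqref{eq:pos} defines an open set containing every nonzero $\phi\ge0$. For $d=3$ the second assumption reads $k^2R^2A\le2/3$.

We turn to plane waves. For $L>1$, let $\cA_L$ be the class of obstacles with $D\subseteq B_L$, $1/L\le n\le L$ and $|n-1|\ge1/L$, such that in the ball of radius $1/L$ about each boundary point $D$ is the subgraph of an $L$-Lipschitz function.

\begin{thm}[Finitely many plane waves]\label{thm:finite}
Let $(\theta_i)_{i\ge1}$ be dense in $\Ss$. There is $N$, depending only on $k$, $L$ and this sequence, such that the following hold for every $\Ob\in\cA_L$.
\begin{enumerate}[(a)]
\item\label{fin:a} Only finitely many members of $\cA_L$ have the same far-field patterns as $\Ob$ for $\theta_1,\dots,\theta_N$. For every $\theta_0$ outside a closed null set depending on $\Ob$, which is finite if $d=2$, the patterns for $\theta_0,\dots,\theta_N$ determine $\Ob$ in $\cA_L$.
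\item\label{fin:b} If $D$ is convex, or has interior and exterior tangent balls of radius $1/L$ at every boundary point, then the patterns for $\theta_1,\dots,\theta_N$ already determine $\Ob$ in $\cA_L$.
\end{enumerate}
\end{thm}

\begin{rem}
The number $N$ is obtained by compactness and is not explicit. We do not prove that one prescribed plane wave suffices. Nor do we know whether admissibility of $\Ob'$ can be dropped from Theorem~\ref{thm:one} outside the settings of the two corollaries.
\end{rem}

Theorem~\ref{thm:one} rests on the following reduction to finite dimensions. The distance between two obstacles is the Hausdorff distance between their boundaries plus $|n_1-n_2|$. Let $\cK(X,\varepsilon)$ be the set of obstacles with $D\in\cD(X,\varepsilon)$, $\varepsilon\le n\le1/\varepsilon$ and $|n-1|\ge\varepsilon$. It is compact, in view of Remark~\ref{rem:conn}.

\begin{prp}\label{prp:dim}
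Fix $X,\varepsilon,\beta,m$ and one of the conditions \textup{(T)}, \textup{(S)}. For a real function $U$ defined near infinity, let $\cT(U)$ be the set of $\Ob'\in\cK(X,\varepsilon)$ for which $(\Delta+k^2+q')U'=0$ has a real solution in $\RR^d$ such that $U'=U$ near infinity and $(D',U')$ satisfies the chosen condition. There are an integer $K$ and a constant $C$, independent of $U$, such that for $0<r<1$ the set $\cT(U)$ is covered by at most $Cr^{-K}$ sets of diameter $r$.
\end{prp}

\subsection{Proof of Proposition~\ref{prp:dim}}
From now on we fix $p$ with $1<p<(d+1)/d$. Let $u_1,u_2$ solve $(\Delta+k^2+q_j)u_j=0$, and put $a_j=k^2(n_j-1)$. Then $W=u_1-u_2$ satisfies
\begin{equation}\label{eq:diff}
-\Delta W=(\chi_1-\chi_2)a_2u_2+G,\qquad G=k^2W+\chi_1\big(a_1W+(a_1-a_2)u_2\big).
\end{equation}
Suppose that the obstacles are close in $\cK(X,\varepsilon)$ and $u_1=u_2$ near infinity. Then $W=G=0$ outside $\Omega$, by Remark~\ref{rem:conn} and unique continuation. Given a $C^1$ bound on $u_2$, the trace inequality on $\partial D_1$ gives
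\begin{equation}\label{eq:G}
\|G\|_{L^1}\le C\big(\|W\|_{L^1}+|n_1-n_2|\big),\qquad\|G\|_{BV}\le C\big(\|W\|_{W^{1,1}}+|n_1-n_2|\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prp:dim}]
Split $\cK(X,\varepsilon)$ into finitely many pieces of small diameter. Let $\Ob_1,\Ob_2\in\cT(U)$ lie in the same piece, with solutions $U_1,U_2$, and let $W=U_1-U_2$. Put
\[
Q=\delta^{d+1}+\int_{D_1\triangle D_2}|U_2|\,dx,\qquad M=\|W\|_{L^1}+|n_1-n_2|.
\]
By \eqref{eq:diff} and the Calder\'on--Zygmund estimate, $\|W\|_{W^{2,p}}\le C(Q^{1/p}+\|W\|_{L^p}+|n_1-n_2|)$. Interpolating the $L^p$ norm between $L^1$ and $W^{2,p}$, we get $\|W\|_{W^{2,p}}\le C(Q^{1/p}+M)$. Proposition~\ref{prp:layer}, applied to $W/a_2$, and \eqref{eq:G} yield
\[
Q\le CM+C\delta Q^{1/p}\le CM+CQ^{\frac1p+\frac1{d+1}}.
\]
The last exponent exceeds $1$, and $Q\le C\delta$ is small. Hence $Q\le CM$. It follows that $\|\nabla W\|_{L^1}\le C\|\Delta W\|_{L^1}\le CM$.

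Cover $B_{1/\varepsilon}$ by a grid of cubes $I_1,\dots,I_l$ of side $r_1$. By the Poincar\'e inequality,
\[
\|W\|_{L^1}\le Cr_1M+\sum_{i=1}^l\Big|\int_{I_i}W\,dx\Big|.
\]
Fix $r_1$ with $Cr_1\le1/2$, and set $\Lambda(\Ob')=\big(n',\int_{I_1}U',\dots,\int_{I_l}U'\big)\in\RR^{l+1}$. Then $M\le C|\Lambda(\Ob_1)-\Lambda(\Ob_2)|$, and so
\[
\dist(\Ob_1,\Ob_2)^{d+1}\le C|\Lambda(\Ob_1)-\Lambda(\Ob_2)|.
\]
Since $\Lambda$ is bounded, the assertion holds with $K=(l+1)(d+1)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:one} and Corollaries~\ref{cor:analytic} and~\ref{cor:low}}
Let $B$ be a large ball. The operators $w\mapsto w-\Phi*(qw)$ are invertible on $L^p(B)$ and on $C(\overline B)$, and depend continuously on $\Ob\in\cK(X,\varepsilon)$. Their inverses are therefore uniformly bounded, and total fields depend continuously on $(\Ob,\phi)$ and on $(\Ob,\theta)$ in $C^1_{\rm loc}$. Since $\Phi$ is even, \eqref{eq:LS} gives
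\begin{equation}\label{eq:bilinear}
\int_{\RR^d}(q_1-q_2)\,u_1[\phi]\,u_2[\psi]\,dx=\int_{\Ss}\big((F_1-F_2)\phi\big)(-\theta)\,\psi(\theta)\,d\theta,
\end{equation}
and likewise for plane waves. In particular $\|F_1-F_2\|\le C\dist(\Ob_1,\Ob_2)$ on $\cK(X,\varepsilon)$.

We need two lemmas. The first adapts the singular solutions of \cite{Isa90}.

\begin{lem}\label{lem:rank}
If $\Ob_1\ne\Ob_2$, then $F_1-F_2$ has infinite rank.
\end{lem}

\begin{proof}
Let $\Sigma$ be the complement of the unbounded component of $\RR^d\setminus(\overline D_1\cup\overline D_2)$. If $\partial\Sigma\subseteq\partial D_1\cap\partial D_2$, then $D_1=D_2$ by connectedness of the exteriors, and so $n_1\ne n_2$. Otherwise, after possibly exchanging the indices, some point of $\partial\Sigma$ lies outside $\overline D_2$. In both cases there is a ball centered on $\partial D_1$ in which $\Sigma=\overline D_1$ and $q_1-q_2=a\chi_1$, with a constant $a\ne0$. In this ball choose a point at which $\partial D_1$ is differentiable. Take it as the origin, with outer normal $e_d$.

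Fix $l\ge1$. For small $r>0$ let
\[
v_i(x)=r^{d/2}\partial_d^2\Phi(x-ire_d),\qquad i=1,\dots,l.
\]
These functions solve the Helmholtz equation near $\Sigma$, whose complement is connected. By Runge's theorem they are uniform limits of Herglotz waves on $\Sigma$. Let $u_{j,i}$ solve \eqref{eq:LS} on $\Sigma$ for $q_j$ and $v_i$. If $F_1-F_2$ had rank less than $l$, then by \eqref{eq:bilinear} the matrix with entries $\int(q_1-q_2)u_{1,i}u_{2,i'}\,dx$ would be singular for every small $r$.

On $\Sigma$ we have $|v_i|\le Cr^{d/2}(r+|x|)^{-d}$. So $v_i$ is bounded and tends weakly to zero in $L^2(\Sigma)$ as $r\to0$. By compactness of the integral operator, $u_{j,i}-v_i\to0$ in $L^2(\Sigma)$. After rescaling, the entries therefore converge to
\[
a\int_{\{x_d<0\}}\partial_d^2\Phi_0(x-ie_d)\,\partial_d^2\Phi_0(x-i'e_d)\,dx,
\]
where $\Phi_0$ is the fundamental solution of $-\Delta$. The functions $\partial_d^2\Phi_0(\cdot-ie_d)$ are real analytic with distinct poles, and hence linearly independent on the half-space. Their Gram matrix is nonsingular, which is a contradiction.
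\end{proof}

\begin{lem}\label{lem:runge}
Let $\lambda$ be a measure on $\overline D$, or a combination of a Dirac mass at a point of $\overline D$ and its first derivatives. If $\langle\lambda,u(\cdot,\theta)\rangle=0$ for all $\theta\in\Ss$, then $\langle\lambda,e^{ik\sqrt n\,x\cdot\theta}\rangle=0$ for all $\theta\in\Ss$.
\end{lem}

\begin{proof}
We have $\Phi*\lambda\in L^p_{\rm loc}$, so there is $w\in L^p_{\rm loc}$ with $w=\Phi*(\lambda+qw)$. Write $u=u(\cdot,\theta)$. The far-field pattern of $w$ in the direction $-\theta$ is
\[
\langle\lambda+qw,\,u-\Phi*(qu)\rangle=\langle\lambda,u\rangle=0.
\]
By Rellich's lemma, $w=0$ outside $\overline D$. Thus $w$ has compact support and $(\Delta+k^2n)w=-\lambda$ in $\RR^d$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Step 1: varying the imaginary part of the total field.} The function $\Phi-\overline\Phi$ is a constant multiple of $\int_{\Ss}e^{ikx\cdot\theta}d\theta$. Conjugating \eqref{eq:LS}, we find that $\overline{u[\phi]}=u[\cC\phi]$, where
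\[
\cC\phi(\theta)=\overline{\phi(-\theta)}+c_{d,k}\int e^{-ik\theta\cdot y}q(y)\overline{u[\phi](y)}\,dy.
\]
The map $\cC$ is bounded and antilinear, and preserves $C^\infty(\Ss)$. It is an involution because $u[\phi]$ determines $\phi$. Let
\[
H=\{\psi\in C^\infty(\Ss):\cC\psi=-\psi\}.
\]
Then $\re u[\psi]=0$ for $\psi\in H$, and $H+iH=C^\infty(\Ss)$. By Lemma~\ref{lem:rank}, the real-linear map $(F'-F)|_H$ has infinite rank for every $\Ob'\ne\Ob$.

\emph{Step 2: a countable decomposition.} Let $\Ob'$ satisfy \ref{adm:T} or \ref{adm:S} for $\phi$, and write $u'=u'[\phi]$. We claim that there are $X,\varepsilon,\beta,m,\zeta$, taken from fixed countable dense sets, such that $\Ob'\in\cK(X,\varepsilon)$ and $(D',\re(\zeta u'))$ satisfies (T) or (S).

Directions close to a graph direction are graph directions at nearby points. Hence \ref{adm:T} is an open condition on $\zeta$, and we may take $\zeta$ in the countable set. Let $U'=\re(\zeta u')$. Near a zero of $U'$ on $\partial D'$, project the graph direction given by \ref{adm:T} onto $(\nabla U')^\perp$. Near other boundary points use any graph direction. Patching these fields, we obtain a continuous field $X_0$ with $|X_0|\le1$ and $X_0U'=0$ at the zeros, which satisfies \eqref{eq:cone} with $2\varepsilon$ in place of $\varepsilon$ for all small $\varepsilon$. Fix $\varepsilon$ so that also $|\nabla U'|>\varepsilon$ at the zeros and the required bounds on $U'$, $D'$, $n'$ hold. Choose a smooth $X$ so close to $X_0$ that \eqref{eq:cone} holds and $|XU'|<\eta(d,\varepsilon)$ at the zeros. Then (T) holds for small $\beta$.

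In case \ref{adm:S}, the trace $u'|_{\partial D'}$ is smooth by elliptic regularity for the transmission problem. Suppose that $\re(\zeta u')|_{\partial D'}$ has a zero of infinite order at $x$. In a chart of $\partial D'$, some derivative $\partial^\alpha u'(x)$ is nonzero. Then $x$ is a critical point of $\arg\partial^\alpha u'$, with critical value $\pi/2-\arg\zeta$ modulo $\pi$. By Sard's theorem this happens only for a null set of $\zeta$, and this set is closed. For any other $\zeta$ the orders of the zeros are bounded, by compactness, and Taylor's formula gives (S). The claim is proved.

\emph{Step 3: competitors satisfying \ref{adm:T} or \ref{adm:S}.} Fix the parameters of Step~2, one of the two conditions, and an integer $j\ge1$. Let $\cK'$ be the compact set of $\Ob'\in\cK(X,\varepsilon)$ with $\dist(\Ob',\Ob)\ge1/j$. Let $Z$ be the set of $\phi$ for which some $\Ob'\in\cK'$ has $F'\phi=F\phi$ and $(D',\re(\zeta u'[\phi]))$ satisfies the condition. Both (T) and (S) pass to limits, so $Z$ is closed. Replacing $\phi$ by $\zeta\phi$, we may assume $\zeta=1$.

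Let $K$ be given by Proposition~\ref{prp:dim}. By Step~1, lower semicontinuity of the rank and compactness, there is a finite-dimensional real subspace $V\subset H$ on which $F'-F$ has rank at least $K+1$ for every $\Ob'\in\cK'$. The $(K+1)$-th singular value of $(F'-F)|_V$ is then bounded below on $\cK'$.

Fix $\phi_0$ and a ball $V_0$ in $V$, and put $U=\re u[\phi_0]$. Suppose $\phi=\phi_0+\psi\in Z$ with $\psi\in V_0$, and let $\Ob'$ be a corresponding obstacle. By Rellich's lemma,
\[
\re u'[\phi]=\re u[\phi]=U\quad\text{near infinity}.
\]
Hence $\Ob'\in\cT(U)$, a set that does not depend on $\psi$. By Proposition~\ref{prp:dim}, $\Ob'$ lies within distance $r$ of one of at most $Cr^{-K}$ fixed obstacles $\Ob_i\in\cK'$. For that obstacle,
\[
\|(F_i-F)(\phi_0+\psi)\|\le Cr.
\]
For each $i$, the vectors $\psi\in V_0$ satisfying this inequality form a set of measure at most $Cr^{K+1}$. So $Z\cap(\phi_0+V_0)$ has measure at most $Cr$ for all small $r$. Thus $Z$ is negligible.

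\emph{Step 4: competitors satisfying \ref{adm:D}.} Here we use Schiffer's argument. The closed subspace $\{\cC\phi=-\phi\}$ is negligible, since it meets each line parallel to a nonzero element of $iH$ at most once. Split $\cK(X,\varepsilon)$ into finitely many compact pieces of small diameter, so that the components of the members of a piece correspond to each other. Fix a piece and a component. Let $Z$ be the closed set of $\phi$ with $\|\phi+\cC\phi\|\ge\varepsilon$ for which some $\Ob'$ in the piece has $F'\phi=F\phi$ and $u'[\phi]=0$ on the boundary of that component. It suffices to show that $Z$ is negligible.

Let $l_0$ be the number of Dirichlet eigenvalues of $B_{1/\varepsilon}$ not exceeding $k^2/\varepsilon$, counted with multiplicity. Take $V\subset H$ of dimension $2l_0+1$. Let $\phi_1,\dots,\phi_{l_0+1}\in Z\cap(\phi_0+V)$, with obstacles $\Ob_i$, distinguished components $A_i$ and fields $u_i=u_i[\phi_i]$. The functions $U_i=\re u_i$ agree near infinity and are not identically zero. If $A_1\setminus\overline A_2$ were nonempty, $U_2$ would solve the Helmholtz equation in it. It would also vanish on its boundary, since $U_2=0$ on $\partial A_2$ and $U_2=U_1=0$ on $\partial A_1\setminus A_2$. This set has small volume, so the Faber--Krahn inequality and unique continuation would give $U_2\equiv0$. Hence all $A_i$ equal one set $A$.

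The functions $u_i|_A$ lie in the span of the Dirichlet eigenfunctions of $A$ with eigenvalue at most $k^2/\varepsilon$. This span has dimension at most $l_0$. So some nontrivial combination $\sum c_iu_i$ has zero Cauchy data on $\partial A$. By Remark~\ref{rem:conn} and unique continuation it vanishes near infinity, where it equals $u[\sum c_i\phi_i]$. Therefore $\sum c_i\phi_i=0$. It follows that $Z\cap(\phi_0+V)$ lies in a complex subspace of dimension $l_0$, and has measure zero in $\phi_0+V$. Steps~2 to~4 prove the first assertion.

\emph{Step 5: admissibility of $\Ob$.} Let $\cN$ be the compact set of $(x,\nu)\in\partial D\times\Ss$ such that no graph direction at $x$ is orthogonal to $\nu$. If $D$ is $C^{1,1}$ or convex, then $\nu$ or $-\nu$ is an outer normal at $x$ for such a pair, and the bundle of outer unit normals is a Lipschitz manifold of dimension $d-1$. For a polyhedron, the graph directions at a relatively interior point of a face of any dimension are invariant under adding vectors tangent to that face. So $\cN$ lies in the union of the unit normal bundles of the faces. This property is preserved by $C^2$ diffeomorphisms. In all three cases $\cN$ has Hausdorff dimension at most $d-1$.

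By Lemma~\ref{lem:runge}, for each $x\in\partial D$ the map $\phi\mapsto(u[\phi](x),\nabla u[\phi](x))$ sends $C^\infty(\Ss)$ onto $\CC^{d+1}$. By compactness, its real part maps one finite-dimensional real subspace $V\subset C^\infty(\Ss)$ onto $\RR^{d+1}$ for all $x\in\partial D$. If \ref{adm:T} fails with $\zeta=1$, then either
\begin{equation}\label{eq:bad}
\re u[\phi](x)=0\quad\text{and}\quad\nabla\re u[\phi](x)\in\RR\nu\qquad\text{for some }(x,\nu)\in\cN,
\end{equation}
or $\re u[\phi]$ and its gradient vanish at some $x\in\partial D$. Both conditions define closed sets of $\phi$.

Fix $\alpha\in(1-1/d,1)$ and a bounded part of $\phi_0+V$. Condition \eqref{eq:bad} consists of $d$ independent affine equations, whose coefficients are $C^\alpha$ in $(x,\nu)$. The densities satisfying it for some $(x,\nu)$ in a set of diameter $r$ therefore have measure at most $Cr^{\alpha d}$. As $\alpha d>d-1$, those satisfying \eqref{eq:bad} have measure zero. The second condition is treated in the same way.
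\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
Let $\partial D'$ be analytic. Then $u'[\phi]|_{\partial D'}$ is analytic, by analytic regularity for elliptic transmission problems \cite{KNS78}. Either it has no zero of infinite order, or it vanishes on a component of $\partial D'$. Since the exterior is connected, such a component is the whole boundary of a component of $D'$. So $\Ob'$ is admissible for every $\phi$, and Theorem~\ref{thm:one} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
For any $\Ob'$ in the class, the Neumann series for \eqref{eq:LS} gives $|u'[\phi]-v_\phi|\le\frac12\max_{\overline B_R}|v_\phi|$ on $\overline B_R$. By \eqref{eq:pos}, $\re u'[\phi]>0$ there. So \ref{adm:T} holds, and Theorem~\ref{thm:one} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
We first prove uniqueness within one class.

\begin{lem}\label{lem:finite}
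For each class $\cK(X,\varepsilon)$ there is $N$ such that two of its members with the same far-field patterns for $\theta_1,\dots,\theta_N$ coincide.
\end{lem}

\begin{proof}
Otherwise, for each $j$ there are $\Ob_1^j\ne\Ob_2^j$ in the class with equal patterns for $\theta_1,\dots,\theta_j$. We pass to convergent subsequences and omit the index $j$. The two limits have equal patterns for all directions. By Lemma~\ref{lem:rank} they are the same obstacle $\Ob=(D,n)$. In particular $\delta\to0$. Put $\varrho=\|q_1-q_2\|_{L^1}>0$. Then
\begin{equation}\label{eq:rho}
\delta^d\le C\varrho,\qquad\varrho\le C\big(|D_1\triangle D_2|+|n_1-n_2|\big).
\end{equation}

Along a subsequence, $(q_1-q_2)/\varrho$ converges weakly to a measure $\mu$ on $\overline D$. By \eqref{eq:bilinear} and the density of the $\theta_i$,
\[
\int u(\cdot,\theta)\,u(\cdot,\theta')\,d\mu=0\qquad\text{for all }\theta,\theta'\in\Ss.
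\]
Applying Lemma~\ref{lem:runge} to each factor in turn gives $\int e^{ik\sqrt n\,x\cdot(\theta+\theta')}d\mu=0$. So the Fourier transform of $\mu$ vanishes in a ball, and $\mu=0$. We show that Proposition~\ref{prp:layer} excludes this.

Restricting to a ball in $D$ gives $|n_1-n_2|=o(\varrho)$. For fixed $i$, the function $W_i=u_1(\cdot,\theta_i)-u_2(\cdot,\theta_i)$ solves
\[
W_i-\Phi*(q_1W_i)=\Phi*\big((q_1-q_2)u_2(\cdot,\theta_i)\big).
\]
Since $p<d/(d-1)$, convolution with $\Phi$ maps weakly null sequences of measures on $\overline B$ to null sequences in $W^{1,p}(B)$. Also $\|q_1-q_2\|_{L^p}\le C\varrho^{1/p}$. Hence
\begin{equation}\label{eq:Wi}
\|W_i\|_{W^{1,p}(B)}=o(\varrho),\qquad\|W_i\|_{W^{2,p}(B)}\le C\varrho^{1/p}.
\end{equation}

By Lemma~\ref{lem:runge} with a Dirac mass, the fields $u(\cdot,\theta_i)$ have no common zero on $\partial D$. So there are finitely many $b_i\in C_c^\infty(\RR^d;\CC)$ such that, for large $j$,
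\[
f:=\re\sum_ib_i\,u_2(\cdot,\theta_i)\ge1\quad\text{on }\partial D_2.
\]
After decreasing $\varepsilon$, the pairs $(D_2,f)$ satisfy (T) with $\beta=1/2$. Let $G_i$ correspond to $W_i$ in \eqref{eq:diff}. By Rellich's lemma and Remark~\ref{rem:conn}, for large $j$ the functions
\[
W=\frac1{a_2}\re\sum_ib_iW_i,\qquad G=\frac1{a_2}\re\sum_i\big(b_iG_i-2\nabla b_i\cdot\nabla W_i-W_i\Delta b_i\big)
\]
satisfy \eqref{eq:source}. By \eqref{eq:G} and \eqref{eq:Wi}, $\|G\|_{L^1}=o(\varrho)$ and $E\le C\varrho^{1/p}$. Proposition~\ref{prp:layer} and \eqref{eq:rho} give
\[
\varrho\le o(\varrho)+C\varrho^{\frac1d+\frac1p}=o(\varrho),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The class $\cA_L$ is covered by finitely many classes $\cK(X,\varepsilon)$. For $N$ large, Lemma~\ref{lem:finite} shows that each of them contains at most one obstacle with given patterns for $\theta_1,\dots,\theta_N$. For each of the finitely many $\Ob'\ne\Ob$ that share these patterns with $\Ob$, the difference of the two far-field patterns is an analytic function of the incident direction. It is not identically zero, by Lemma~\ref{lem:rank}. Its zero set is therefore closed and null, and finite if $d=2$. This proves \ref{fin:a}.

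Suppose that \ref{fin:b} fails for every $N$. Then there are $\Ob_1^j\ne\Ob_2^j$ in $\cA_L$ with equal patterns for $\theta_1,\dots,\theta_j$, where $D_1^j$ is as in \ref{fin:b}. Along a subsequence, all $\Ob_2^j$ lie in one class $\cK(X,\varepsilon)$. As above, we may assume that both sequences converge to the same $(D,n)\in\cK(X,\varepsilon)$. Under either assumption in \ref{fin:b}, limits of outer unit normals of $D_1^j$ are outer unit normals $\nu$ of $D$, and these satisfy $X\cdot\nu\ge\varepsilon$. Hence $X\cdot\nu\ge\varepsilon/2$ for all outer unit normals of $D_1^j$ when $j$ is large. A short segment whose direction is close to $X$ can then cross $\partial D_1^j$ only outward. So $D_1^j\in\cD(X,\varepsilon')$ for some $\varepsilon'\in(0,\varepsilon)$ independent of $j$. This contradicts Lemma~\ref{lem:finite} for $\cK(X,\varepsilon')$.
\end{proof}

\end{document}
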